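\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\title{Critical densities and the optimal H\"older exponent for the quaternionic Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hn}{\mathbb{H}^n}
\newcommand{\jpar}{\partial_J}
\newcommand{\qpsh}{\mathcal{QPSH}}
\newcommand{\ma}{\mathrm{MA}}
\newcommand{\nn}{\mathcal{N}}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} We show that the Dirichlet problem for the quaternionic Monge-Amp\`ere equation in $\hn$ has a continuous solution for every density in the Lorentz space $L^{2,1/n}$. This space contains all $L^p$ with $p>2$, and it is the largest rearrangement invariant class for which the statement is true. For $n\geq 2$, densities in weak $L^p$ with $2<p<\infty$, and regular boundary data, we prove that the solution is H\"older continuous with exponent exactly $\frac2n(1-\frac2p)$, and that no larger exponent is possible. Both results rest on a Sobolev inequality with the critical exponent for quaternionic plurisubharmonic functions.

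\section{Introduction}

Two basic questions about a Monge-Amp\`ere type equation are how singular the right hand side can be if the solution is to stay bounded, and how regular the solution then is. For the complex equation they have been studied since the work of Bedford and Taylor \cite{BT76} and Ko\l odziej \cite{K96,K98}. Here we consider them for the quaternionic equation, that is for the problem
\begin{equation}\label{DP}
\begin{cases} u\in\qpsh(\Omega)\cap C(\overline\Omega),\\ \ma(u)=f,\\ u_{|\partial\Omega}=\phi\in C(\partial\Omega). \end{cases}
\end{equation}
Throughout, $\Omega\subset\subset\hn$ is a smoothly bounded, strictly quaternionic pseudoconvex domain, $f\geq0$, and $\ma(u)$ is the Moore determinant of the quaternionic Hessian of $u$, understood as a measure.

Let us review what is known. The operator was introduced by Alesker \cite{A03a}, who solved (\ref{DP}) for continuous $f$ in \cite{A03b}. Smooth solutions for smooth positive data are due to Alesker in the ball and to Zhu \cite{Z16} in general. Wan \cite{W18} proved that a bounded subsolution yields a bounded solution, and solved (\ref{DP}) for $f\in L^4$. The range of Lebesgue exponents was settled by Sroka.

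\begin{theorem*}[\cite{S20}] If $f\in L^p(\Omega)$ for some $p>2$, then (\ref{DP}) has a unique solution.
\end{theorem*}

\noindent He also showed that solutions may be unbounded when $p<2$. His proof compares $\ma$ with the complex Monge-Amp\`ere operator of $\cc^{2n}$ in order to bound the volume of a set by any power less than two of its capacity. H\"older continuity of these solutions was obtained by Ko\l odziej and Sroka \cite{KS20} and by Boukhari \cite{B19}, following the method of Guedj, Ko\l odziej and Zeriahi \cite{GKZ08}. The best exponent we know of is the following.

\begin{theorem*}[\cite{B19}] If $f\in L^p(\Omega)$, $p>2$, and $\phi\in C^{1,1}(\partial\Omega)$, then the solution of (\ref{DP}) belongs to $C^\beta(\overline\Omega)$ for every $\beta<\frac{2(p-2)}{2np+p-2}$.
\end{theorem*}

\noindent Continuous solutions on locally flat HKT manifolds were recently studied in \cite{GTV26}. In the complex case, Hu and Zhou \cite{HZ26} have just proved H\"older estimates on compact K\"ahler manifolds for all exponents strictly below the threshold given by the examples of \cite{P05,GKZ08}. They report that McCleerey announced the same result, and that the threshold exponent itself remains open. For a sharp form of the complex volume-capacity inequality see \cite{DWZ26}.

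In this paper we give sharp versions of both theorems quoted above. First we prove (Theorem \ref{main}) that (\ref{DP}) is solvable whenever
\begin{equation}\label{N}
\nn(f):=\int_0^\infty\big|\{|f|>s^n\}\big|^{\frac1{2n}}\,ds<\infty ,
\end{equation}
which is the definition of the Lorentz space $L^{2,1/n}$. The solution satisfies $\|u\|_{L^\infty}\leq\sup|\phi|+C\nn(f)$, with $C$ depending on the dimension alone. Conversely, if (\ref{N}) fails, then some rearrangement of $f$ admits no bounded subsolution (Proposition \ref{nec}). For instance, integrability of $f^2\log^a(e+f)$ guarantees solvability if and only if $a>2n-1$. Inserting Ko\l odziej's Orlicz space estimate \cite{K96,K98} into the comparison with the complex operator would require $a>2n$.

Secondly, let $n\geq2$ and $2<p<\infty$. We prove (Theorem \ref{holder}) that for $f$ in weak $L^p$ and $\phi\in C^{2\alpha}$ the solution belongs to $C^\alpha(\overline\Omega)$, where
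$$\alpha=\frac{2(p-2)}{np}.$$
This is more than twice the exponent of \cite{B19}. The endpoint is attained, and no larger exponent is possible even for $f\in L^p$ and smooth $\phi$ (Proposition \ref{example}).

The main tool, proved in Section 3, is a Sobolev inequality with the critical exponent. It is a quaternionic counterpart of Wang's inequality for real Hessian operators \cite{Wa94}. We argue by induction on the dimension, using energies of slices. This idea comes from the work of \AA hag, Cegrell, Ko\l odziej, Ph\d{a}m and Zeriahi \cite{ACKPZ09} in $\cc^n$. The additional observation made here is that the square root of a suitably weighted energy of the slices has finite Dirichlet integral in the remaining quaternionic variable. The classical Sobolev inequality in $\rr^4$ then closes the induction with no loss in the exponent. In Section 4 we deduce the uniform estimate, the existence theorem, and the volume-capacity inequality with exponent two. Section 5 treats H\"older continuity. As in \cite{GKZ08} we compare $u$ with an average of its translates, and as in \cite{HZ26} we truncate the density. In place of the $L^1$ stability estimate of \cite{GKZ08} and the flow of \cite{HZ26}, we use a singular kernel which turns the average into a subsolution wherever it is far from $u$.

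\section{Preliminaries}

We identify $\hn$ with $\rr^{4n}$, write $\partial_i$ for the real partial derivatives, and write $|E|$ for the Lebesgue measure of $E$. A non negative function is identified with the measure of which it is the density. An upper semi-continuous function is quaternionic plurisubharmonic ($qpsh$) if it is subharmonic on affine right quaternionic lines. Such functions are subharmonic, and the class is preserved by convolution with non negative kernels. Convex functions and plurisubharmonic functions on $\cc^{2n}\approx\hn$ are $qpsh$. A smooth $u$ is $qpsh$ exactly when the hyperhermitian matrix
$$H(u)=\left(\frac{\partial^2u}{\partial\bar q_l\,\partial q_k}\right)_{l,k=0}^{n-1}$$
is non negative. Its $k$-th diagonal entry is the Laplacian of $u$ in the variable $q_k$, so $\operatorname{tr}H(u)=\Delta u$. The assumption on $\Omega$ provides a smooth function $\rho$ near $\overline\Omega$ with
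$$\rho<0\text{ in }\Omega,\qquad \rho=0\text{ on }\partial\Omega,\qquad H(\rho)\geq I\text{ on }\overline\Omega .$$

We recall some properties of the Moore determinant from \cite{A03a}. It is a real homogeneous polynomial of degree $n$ on hyperhermitian matrices, equal to the product of the eigenvalues. For $A,B\geq0$ and $\varepsilon>0$ it satisfies
\begin{equation}\label{det}
\det(A+B)\geq\det A+\det B,\qquad \det(A+\varepsilon I)\geq\varepsilon^{n-1}\operatorname{tr}A .
\end{equation}
Adding a real number $t$ to the last diagonal entry of $A$ increases $\det A$ by $t\det A'$, where $A'$ is obtained by deleting the last row and column. Multiplying the $k$-th row and the $k$-th column by a real number $t$ multiplies $\det A$ by $t^2$.

For smooth $u$ we put $\ma(u)=\det H(u)$. In the notation of \cite{AV06,S20},
\begin{equation}\label{forms}
(\partial\jpar u)^n=\frac{n!}{4^n}\det H(u)\,\Omega_n,\qquad \Omega_n=dz_0\wedge\dots\wedge dz_{2n-1},
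\end{equation}
so our normalization differs from that of \cite{S20} by a harmless constant. The operators $\partial$ and $\jpar$ anticommute, have square zero, and obey the Leibniz rule and the integration by parts formula \cite{WW17,S20}. The operator $\ma$ extends to locally bounded $qpsh$ functions, with values in non negative Radon measures. We need three of its properties \cite{A03a,WW17,WZ15}.

\begin{itemize}
\item \emph{Convergence.} If continuous $qpsh$ functions $u_j$ converge locally uniformly to $u$, then $\ma(u_j)\to\ma(u)$ weakly.
\item \emph{Superadditivity.} $\ma(u+v)\geq\ma(u)+\ma(v)$.
\item \emph{Comparison principle.} Let $D$ be a bounded open set and let $u,v\in\qpsh(D)$ be bounded. If $\ma(v)\geq\ma(u)$ in $D$ and $\limsup(v-u)\leq c$ at $\partial D$, then $v-u\leq c$ in $D$.
\end{itemize}

For a measurable function $f$ let $f^*$ be the non increasing rearrangement of $|f|$ on $(0,\infty)$. By Fubini's theorem the quantity (\ref{N}) equals
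\begin{equation}\label{N2}
\nn(f)=\frac1{2n}\int_0^\infty\big(t^{1/2}f^*(t)\big)^{1/n}\,\frac{dt}t .
\end{equation}
The weak $L^p$ space $L^{p,\infty}$ is defined by finiteness of $\|f\|_{p,\infty}=\sup_{t>0}t\,|\{|f|>t\}|^{1/p}$, and $L^{\infty,\infty}=L^\infty$. On bounded sets $L^p\subset L^{p,\infty}\subset L^{2,1/n}\subset L^2$ for every $p>2$.

Finally we describe the linearization of $\ma$. For smooth $u$ define a real symmetric $4n\times4n$ matrix $a=(a^{ij})$, with smooth entries, by
$$L_ug:=\frac d{dt}\Big|_{t=0}\det H(u+tg)=\sum_{i,j}a^{ij}\partial_i\partial_jg .$$
We write $a(\xi,\eta)=\sum a^{ij}\xi_i\eta_j$. We split points of $\hn$ as $q=(x,y)\in\hh^{n-1}\times\hh$ and denote by $H'(u)$ the quaternionic Hessian in $x$. When $n=1$ we set $\det H'(u)=1$.

\begin{lemma}\label{lin} Let $u$ be a smooth $qpsh$ function. Then:
\begin{enumerate}
\item[(a)] $L_uu=n\det H(u)$, $L_uv\geq0$ for smooth $qpsh$ functions $v$, and $a\geq0$;
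\item[(b)] $\sum_j\partial_ja^{ij}=0$ for every $i$;
\item[(c)] $a(\xi,\eta)=\langle\xi,\eta\rangle\det H'(u)$ for $\xi,\eta\in\{0\}\times\hh$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (a) is Euler's identity and the second follows from (\ref{det}). The convex function $g_\xi(q)=\frac12\langle\xi,q\rangle^2$ satisfies $L_ug_\xi=a(\xi,\xi)$, which gives the third.

If $\xi\in\{0\}\times\hh$, then $g_\xi$ depends only on $y$. The only non zero entry of $H(g_\xi)$ is then the last diagonal one, which equals $|\xi|^2$. Hence $a(\xi,\xi)=|\xi|^2\det H'(u)$, and (c) follows by polarization.

For (b) let $T=(\partial\jpar u)^{n-1}$, so that $\partial T=\jpar T=0$. By (\ref{forms}), $L_ug\,\Omega_n$ is a constant multiple of $\partial\jpar g\wedge T$. For test functions $g,h$ we have
$$\int h\,\partial\jpar g\wedge T=-\int\partial h\wedge\jpar g\wedge T=\int g\,\partial\jpar h\wedge T .$$
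So $L_u$ coincides with its formal adjoint, which is $L_u+2\sum_{i,j}(\partial_ja^{ij})\partial_i+\sum_{i,j}\partial_i\partial_ja^{ij}$. Comparing the first order terms gives (b).
\end{proof}

\section{Critical Sobolev inequality for $qpsh$ functions}

In this section $S$ is a constant such that $\|g\|_{L^4}^2\leq S\int|\nabla g|^2$ for all $g\in C^1_c(\rr^4)$. Only the case $m=1$ of the next theorem is used later, but the induction requires the whole family.

\begin{theorem}\label{sob}
Let $D\subset\hn$ be a bounded open set. Let $u,v\in\qpsh(D)\cap C(\overline D)$ satisfy $v\leq u$ on $\partial D$, and put $w=(v-u)_+$. Then for every $m\geq1$
\begin{equation}\label{sobineq}
\left(\int_Dw^{2(n+m)}\right)^{1/2}\leq C(n,m)\int_Dw^m\,\ma(u),
\end{equation}
where $C(n,m)$ depends only on $n$ and $m$.
\end{theorem}

\begin{proof}
Assume first that $u,v$ are smooth $qpsh$ functions in $D$ and that $w$ has compact support in $D$. We make no assumption at $\partial D$ in this case, and we prove (\ref{sobineq}) by induction on $n$, for all $m\geq1$ at once. Put $\psi=v-u$, extend $w$ by zero, and let $a$ be the matrix of $L_u$. For $y\in\hh$ define
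$$F(y)=\int w^{m+1}\det H'(u)\,dx,\qquad G(y)=\int_{\{\psi(\cdot,y)>0\}}w^{m-1}a(\nabla\psi,\nabla\psi)\,dx .$$
Here $\nabla$ is the full gradient in $\rr^{4n}$, and for $n=1$ there is no integration. Both functions are non negative. Since $w^{m+1}\in C_c^1(D)$, we have $F\in C^1_c(\rr^4)$.

Fix a unit vector $\xi\in\{0\}\times\hh$ and consider the $C^1_c$ vector field $X=w^{m+1}a\xi$. By Lemma \ref{lin}(b),
$$\operatorname{div}X=(m+1)\,w^m\,a(\xi,\nabla\psi).$$
By Lemma \ref{lin}(c), the component of $X$ along $\{0\}\times\hh$ is $w^{m+1}\det H'(u)\,\xi$. When we integrate $\operatorname{div}X$ in $x$, the $x$-derivatives contribute nothing, and we obtain
$$\partial_\xi F(y)=(m+1)\int w^m\,a(\xi,\nabla\psi)\,dx .$$
Since $a\geq0$, we have $a(\xi,\nabla\psi)^2\leq\det H'(u)\,a(\nabla\psi,\nabla\psi)$. The Cauchy-Schwarz inequality now gives
$$|\nabla F|^2\leq(m+1)^2FG .$$
For $\eta>0$ the function $g_\eta=\sqrt{F+\eta}-\sqrt\eta$ therefore belongs to $C^1_c(\rr^4)$ and satisfies $|\nabla g_\eta|^2\leq\frac14(m+1)^2G$. We apply the Sobolev inequality in $\rr^4$ and let $\eta\to0$ to get
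\begin{equation}\label{FG}
\|F\|_{L^2(\rr^4)}\leq\frac{S(m+1)^2}4\int G\,dy .
\end{equation}
The function $w^m$ is Lipschitz with compact support, so by parts (b) and (a) of Lemma \ref{lin}
\begin{equation}\label{G}
\int G\,dy=\frac1m\int_Da(\nabla w^m,\nabla\psi)=\frac1m\int_Dw^m(L_uu-L_uv)\leq\frac nm\int_Dw^m\det H(u).
\end{equation}

For each $y$ the functions $u(\cdot,y)$ and $v(\cdot,y)$ are smooth and $qpsh$ on an open subset of $\hh^{n-1}$, and $w(\cdot,y)$ has compact support there. The induction hypothesis with exponent $m+1$ reads
$$\int w^{2(n+m)}\,dx\leq C(n-1,m+1)^2F(y)^2 .$$
For $n=1$ this is an identity with $C(0,m+1)=1$, which starts the induction. Integrating in $y$ and using (\ref{FG}) and (\ref{G}), we obtain (\ref{sobineq}) with
$$C(n,m)=\frac{Sn(m+1)^2}{4m}\,C(n-1,m+1).$$

Now let $u,v$ be as in the statement and fix $t>0$. The set $K=\{v-u\geq t/2\}$ is compact in $D$. Choose an open set $U$ with $K\subset U\subset\subset D$. For small $\delta$ the standard regularizations $u_\delta,v_\delta$ are smooth and $qpsh$ in $U$, and $(v_\delta-t-u_\delta)_+$ vanishes on $U\setminus K$. Apply the smooth case in $U$ to $u_\delta$ and $v_\delta-t$. As $\delta\to0$ these functions converge uniformly and $\ma(u_\delta)\to\ma(u)$ weakly, so (\ref{sobineq}) holds for $(v-u-t)_+$. It remains to let $t\to0$ and use monotone convergence.
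\end{proof}

\section{Dirichlet problem for densities in $L^{2,1/n}$}

In this section $C$ denotes constants depending only on $n$. We begin with the uniform estimate, which is a level set iteration in the style of De Giorgi and Stampacchia. It needs no assumption on the shape of the domain.

\begin{theorem}\label{inf}
Let $D\subset\hn$ be a bounded open set and let $u,v\in\qpsh(D)\cap C(\overline D)$ satisfy $v\leq u$ on $\partial D$. If $\ma(u)\leq f$ with $f\in L^{2,1/n}(D)$, then
$$\sup_D(v-u)\leq C\,\nn(f).$$
\end{theorem}

\begin{proof}
Let $r=\frac{2n+2}{2n+1}$ be the exponent conjugate to $2n+2$, and note that
$$\frac1{nr}=\frac1{2n}+\frac1{2n+2}\leq1 .$$
For $t\geq0$ put $V(t)=|\{v-u>t\}|$ and $w=(v-u-t)_+$. Theorem \ref{sob} with $m=1$ and H\"older's inequality give
$$\|w\|_{L^{2n+2}}^{n+1}\leq C\int_Dwf\leq C\|w\|_{L^{2n+2}}\left(\int_0^{V(t)}(f^*)^r\right)^{1/r}.$$
By Chebyshev's inequality, for all $s>0$,
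\begin{equation}\label{iter}
s\,V(t+s)^{\frac1{2n+2}}\leq C\left(\int_0^{V(t)}(f^*)^r\right)^{\frac1{nr}} .
\end{equation}

For $k\in\mathbb Z$ set
$$\tau_k=2^{-k},\qquad t_k=\inf\{t\geq0:\ V(t)\leq\tau_k\},\qquad b_k=\big(\tau_k^{1/2}f^*(\tau_k)\big)^{1/n}.$$
The sequence $t_k$ is non decreasing, and $t_k=0$ as soon as $\tau_k\geq|D|$. Since $V$ is right continuous, $V(t_k)\leq\tau_k$. By (\ref{N2}) and the monotonicity of $f^*$ we have $\sum_kb_k\leq C\nn(f)$. Moreover
$$\left(\int_0^{\tau_k}(f^*)^r\right)^{\frac1{nr}}\leq\Big(\sum_{j>k}\tau_jf^*(\tau_j)^r\Big)^{\frac1{nr}}\leq\sum_{j>k}\tau_j^{\frac1{2n+2}}\,b_j .$$
If $0<s<t_{k+1}-t_k$, then $V(t_k+s)>\tau_{k+1}$. Hence (\ref{iter}) with $t=t_k$ yields
$$t_{k+1}-t_k\leq C\sum_{j>k}2^{-\frac{j-k-1}{2n+2}}\,b_j .$$
Summing over $k$ we find $t_\infty:=\lim_{k\to\infty} t_k\leq C\sum_jb_j\leq C\nn(f)$. The open set $\{v-u>t_\infty\}$ has measure at most $\tau_k$ for every $k$, so it is empty.
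\end{proof}

Whenever (\ref{DP}) is solvable for the density $g$ and zero boundary data, we denote the solution by $U_g$. The maximum principle and Theorem \ref{inf} with $v=0$ give
\begin{equation}\label{Ug}
-C\nn(g)\leq U_g\leq0 .
\end{equation}

\begin{theorem}\label{main}
For every non negative $f\in L^{2,1/n}(\Omega)$ and every $\phi\in C(\partial\Omega)$ the problem (\ref{DP}) has a unique solution. If $u_1,u_2$ are the solutions for the data $(f_1,\phi_1)$ and $(f_2,\phi_2)$, then
$$\|u_1-u_2\|_{L^\infty(\Omega)}\leq\sup_{\partial\Omega}|\phi_1-\phi_2|+C\,\nn(f_1-f_2),$$
where $C$ depends only on $n$.
\end{theorem}

\begin{proof}
Bounded densities are covered by the theorem of \cite{S20} quoted in the introduction. Let $u^j$ be the solution for the density $f^j=\min(f,j)$ and the boundary data $\phi$. For $k>j$, superadditivity and the comparison principle give
$$u^j+U_{f^k-f^j}\leq u^k\leq u^j .$$
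Since $0\leq f^k-f^j\leq(f-j)_+$, it follows from (\ref{Ug}) that
$$\|u^k-u^j\|_{L^\infty}\leq C\int_0^\infty\big|\{f>j+s^n\}\big|^{\frac1{2n}}\,ds .$$
The right hand side tends to zero as $j\to\infty$ by dominated convergence. So $u^j$ converges uniformly on $\overline\Omega$, and the limit solves (\ref{DP}) by the convergence property.

For the stability estimate we argue as in \cite{S20}. The density $|f_1-f_2|$ lies in $L^{2,1/n}$, so $U_{|f_1-f_2|}$ exists. The comparison principle gives
$$u_2+U_{|f_1-f_2|}-\sup_{\partial\Omega}|\phi_1-\phi_2|\leq u_1 .$$
Now apply (\ref{Ug}) and exchange the indices. Uniqueness is the special case of equal data.
\end{proof}

Recall that the capacity of a compact subset $K$ of a bounded domain $D$ is
$$cap(K,D)=\sup\left\{\int_K(\partial\jpar u)^n:\ u\in\qpsh(D),\ 0\leq u\leq1\right\}.$$
The following was proved in \cite{S20} with any exponent less than two in place of two, and with a constant depending on that exponent and on the size of $D$.

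\begin{corollary}
For every bounded domain $D\subset\hn$ and every compact $K\subset D$ we have $|K|\leq C\,cap(K,D)^2$, where $C$ depends only on $n$.
\end{corollary}

\begin{proof}
We may assume $|K|>0$. Take for $\Omega$ a ball containing $D$ and let $g$ be the indicator function of $K$. Then $\nn(g)=|K|^{\frac1{2n}}$, so $-M\leq U_g\leq0$ with $M=C|K|^{\frac1{2n}}$. Testing the capacity with $1+U_g/M$ gives $|K|\leq CM^ncap(K,D)\leq C|K|^{1/2}cap(K,D)$.
\end{proof}

We now show that the hypothesis of Theorem \ref{main} cannot be weakened.

\begin{proposition}\label{nec}
\begin{enumerate}
\item[(a)] Let $f\geq0$ be a non increasing function of $|q|$ in the ball $B=B(0,R)$. If a bounded $u\in\qpsh(B)$ satisfies $\ma(u)\geq f$, then $\nn(f)\leq C\,(\sup_Bu-\inf_Bu)$.
\item[(b)] Let $f\geq0$ be a finite measurable function on $\Omega$ with $\nn(f)=\infty$. Then there is $\tilde f\geq0$ on $\Omega$, equimeasurable with $f$, such that no bounded $u\in\qpsh(\Omega)$ satisfies $\ma(u)\geq\tilde f$.
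\end{enumerate}
\end{proposition}

\begin{proof}
(a) We write radial functions as functions of $r=|q|$. For a smooth radial $v$ the eigenvalues of $H(v)$ are $4v'/r$, with multiplicity $n-1$, and $v''+3v'/r$. Hence
$$\det H(v)=\frac{4^{n-1}}n\,r^{1-4n}\big(r^{3n}(v')^n\big)' .$$
Let $g\not\equiv0$ be smooth, non increasing and constant near $r=0$, with $0\leq g\leq f$. Define $v$ by $v(R)=0$ and
$$v'(r)=r^{-3}\left(\frac n{4^{n-1}}\int_0^rs^{4n-1}g(s)\,ds\right)^{1/n}\geq\frac14\,r\,g(r)^{1/n}.$$
Then $v$ is smooth, $v'>0$ for $r>0$, and $\det H(v)=g\geq0$. So all eigenvalues of $H(v)$ are non negative and $v$ is $qpsh$. The comparison principle gives $u-\sup_Bu\leq v$, and therefore
$$\frac14\int_0^Rr\,g(r)^{1/n}\,dr\leq-v(0)\leq\sup_Bu-\inf_Bu .$$
Unless $f=0$ almost everywhere, it is an almost everywhere limit of such functions $g$. By Fatou's lemma the same bound holds for $f$. The substitution $t=|B(0,r)|$ in (\ref{N2}) shows that $\nn(f)$ is a dimensional constant times $\int_0^Rrf(r)^{1/n}dr$.

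(b) We may assume that $B=B(0,R)\subset\Omega$. The map $q\mapsto|\Omega\cap B(0,|q|)|$ carries Lebesgue measure on $\Omega$ to Lebesgue measure on $(0,|\Omega|)$. Hence $\tilde f(q)=f^*(|\Omega\cap B(0,|q|)|)$ is equimeasurable with $f$. Its restriction to $B$ is radial and non increasing, and the rearrangement of this restriction equals $f^*$ on $(0,|B|)$. The integral (\ref{N2}) can diverge only at $t=0$, so $\nn(\tilde f_{|B})=\infty$ and (a) applies.
\end{proof}

\begin{remark}\rm
If $\int_\Omega f^2\log^a(e+f)<\infty$ for some $a>2n-1$, then $f\in L^{2,1/n}(\Omega)$. Indeed, with $\mu(s)=|\{f>s^n\}|$, H\"older's inequality gives
$$\int_2^\infty\mu^{\frac1{2n}}\,ds\leq\left(\int_2^\infty\mu(s)\,s^{2n-1}\log^as\,ds\right)^{\frac1{2n}}\left(\int_2^\infty\frac{ds}{s\,(\log s)^{a/(2n-1)}}\right)^{\frac{2n-1}{2n}}<\infty .$$
For $a=2n-1$ solvability fails. In a small ball about the origin the density
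$$f(q)=|q|^{-2n}\Big(\log\frac1{|q|}\,\log\log\frac1{|q|}\Big)^{-n}$$
has $f^2\log^{2n-1}(e+f)$ integrable, while $\nn(f)=\infty$. By Proposition \ref{nec}(a) it admits no bounded subsolution. In particular Theorem \ref{main} does not extend to $L^2$.
\end{remark}

\section{H\"older continuity of solutions}

For $n=1$ the equation is the Poisson equation, so in this section we assume
$$n\geq2,\qquad 2<p\leq\infty,\qquad \alpha:=\frac2n\Big(1-\frac2p\Big)<1 .$$
The last condition excludes only the case $n=2$, $p=\infty$. The space $C^{2\alpha}$ means $C^{0,2\alpha}$ if $2\alpha\leq1$ and $C^{1,2\alpha-1}$ otherwise. In Lemmas \ref{bdry} and \ref{interior}, $u$ is the solution of (\ref{DP}) for data satisfying
\begin{equation}\label{norm}
\|f\|_{p,\infty}\leq1,\qquad\|\phi\|_{C^{2\alpha}(\partial\Omega)}\leq1 .
\end{equation}
Constants may now depend on $n$, $p$ and $\Omega$. By Theorem \ref{main} we have $\|u\|_{L^\infty}\leq C$.

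For $0<h<1$ we truncate the density at the level
$$\lambda_h=h^{-4/p}=h^{n\alpha-2},$$
and we put $W_h=U_{(f-\lambda_h)_+}$. If $p=\infty$, then $W_h=0$. If $p<\infty$, then
$$\nn\big((f-\lambda_h)_+\big)\leq\int_0^\infty(\lambda_h+s^n)^{-\frac p{2n}}\,ds=C\lambda_h^{\frac{2-p}{2n}}=Ch^\alpha .$$
In both cases (\ref{Ug}) and superadditivity give the two properties of $W_h$ that we need:
\begin{equation}\label{W}
-Ch^\alpha\leq W_h\leq0,\qquad\text{and}\qquad \ma(v+W_h)\geq f\ \text{ wherever }\ \ma(v)\geq\lambda_h .
\end{equation}
It is because (\ref{Ug}) has no loss that we reach the exponent $\alpha$ itself. We first estimate $u$ near the boundary.

\begin{lemma}\label{bdry}
For all $q\in\overline\Omega$ and $\xi\in\partial\Omega$ we have $|u(q)-u(\xi)|\leq C|q-\xi|^\alpha$.
\end{lemma}

\begin{proof}
Since $u$ is bounded, we may assume that $h=|q-\xi|\in(0,1)$. Extend $\phi$ to a compactly supported function on $\rr^{4n}$ with $C^{2\alpha}$ norm at most $C$. Let $\Phi$ be its convolution with a smooth radial kernel at scale $\sqrt h$. Then $|\Phi-\phi|\leq Ch^\alpha$ and $|D^2\Phi|\leq Ch^{\alpha-1}$. So there is a constant $A$, independent of $h$, such that $|\Phi-\phi|\leq Ah^\alpha$ and both functions $\pm\Phi+Ah^{\alpha-1}\rho$ are $qpsh$ in $\Omega$.

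Because $n\geq2$, we have $\ma(h^{\alpha-1}\rho)\geq h^{n\alpha-n}\geq\lambda_h$. We claim that in $\overline\Omega$
$$\Phi+(A+1)h^{\alpha-1}\rho+W_h-Ah^\alpha\ \leq\ u\ \leq\ \Phi-Ah^{\alpha-1}\rho+Ah^\alpha .$$
Both inequalities hold on $\partial\Omega$. The first extends to $\Omega$ by (\ref{W}) and the comparison principle. The second extends by the maximum principle for the $qpsh$ function $u-\Phi+Ah^{\alpha-1}\rho$. At the point $q$ we have $|\rho(q)|\leq Ch$, $|W_h(q)|\leq Ch^\alpha$ and $|\Phi(q)-\phi(\xi)|\leq Ch^\alpha$, and the lemma follows.
\end{proof}

Next we choose the averaging kernel. Put $d=4n$ and let $\Gamma(z)=c_d|z|^{2-d}$ be the Newtonian kernel, normalized by $-\Delta\Gamma=\delta_0$. Its integral over $\{|z|<h\}$ is $\frac{h^2}{2(d-2)}$, so
$$\kappa_h=2(d-2)h^{-2}\,\Gamma\cdot\mathbf 1_{\{|z|<h\}}$$
is a radial probability density, and $\kappa_h(z)=h^{-d}\kappa_1(z/h)$. Let $\Omega^h=\{q\in\Omega:\operatorname{dist}(q,\partial\Omega)>h\}$. For $u\in\qpsh(\Omega)\cap C(\overline\Omega)$ the function $u_h=u*\kappa_h$ is $qpsh$ in $\Omega^h$, continuous on its closure, and satisfies $u_h\geq u$.

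\begin{lemma}\label{kernel}
For any $u\in\qpsh(\Omega)\cap C(\overline\Omega)$ and $\varepsilon>0$,
$$\ma(u_h+\varepsilon\rho)\geq\varepsilon^{n-1}h^{-2}(u_h-u)\qquad\text{in }\Omega^h .$$
\end{lemma}

\begin{proof}
By regularization and the convergence property we may assume that $u$ is smooth. Let $q\in\Omega^h$ and $0<r<h$. By Green's formula, the mean of $u$ over the sphere $\partial B(q,r)$ exceeds $u(q)$ by
$$\int_{|z|<r}\big(\Gamma(z)-c_dr^{2-d}\big)\Delta u(q+z)\,dz\leq\int_{|z|<h}\Gamma(z)\,\Delta u(q+z)\,dz=\frac{h^2}{2(d-2)}\,\Delta u_h(q).$$
The inequality uses $\Delta u\geq0$. Since $u_h(q)$ is an average of these spherical means, we get $u_h-u\leq h^2\Delta u_h$. On the other hand $H(u_h+\varepsilon\rho)\geq H(u_h)+\varepsilon I$, so (\ref{det}) gives $\det H(u_h+\varepsilon\rho)\geq\varepsilon^{n-1}\Delta u_h$.
\end{proof}

\begin{lemma}\label{interior}
For $0<h<1$ we have $0\leq u_h-u\leq Ch^\alpha$ in $\Omega^h$.
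\end{lemma}

\begin{proof}
Consider the open set $D=\{q\in\Omega^h:\ u_h(q)-u(q)>h^\alpha\}$, which we may assume to be non empty. Lemma \ref{kernel} with $\varepsilon=h^\alpha$ gives
$$\ma(u_h+h^\alpha\rho)\geq h^{n\alpha-2}=\lambda_h\qquad\text{in }D .$$
By (\ref{W}) the function $v=u_h+h^\alpha\rho+W_h$ satisfies $\ma(v)\geq f=\ma(u)$ in $D$.

Let $q\in\partial D$. If $q\in\Omega^h$, then $u_h(q)-u(q)=h^\alpha$. Otherwise $q$ is at distance $h$ from some $\xi\in\partial\Omega$. In that case $B(q,h)\subset B(\xi,2h)$, and Lemma \ref{bdry} gives $u_h(q)-u(q)\leq Ch^\alpha$. Since $v\leq u_h$, we conclude that $v-u\leq Ch^\alpha$ on $\partial D$. By the comparison principle the same holds in $D$. Hence in $D$
$$u_h-u\leq Ch^\alpha-h^\alpha\rho-W_h\leq C'h^\alpha .$$
On $\Omega^h\setminus D$ the estimate holds by the definition of $D$.
\end{proof}

It remains to pass from averages to the modulus of continuity. Arguments of this kind are well known, cf.\ \cite{GKZ08,Ze20}. We give the details because our kernel is unbounded.

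\begin{theorem}\label{holder}
Let $n\geq2$, $2<p\leq\infty$ and $\alpha=\frac2n(1-\frac2p)<1$. If $0\leq f\in L^{p,\infty}(\Omega)$ and $\phi\in C^{2\alpha}(\partial\Omega)$, then the solution of (\ref{DP}) belongs to $C^\alpha(\overline\Omega)$, and
$$\|u\|_{C^\alpha(\overline\Omega)}\leq C(n,p,\Omega)\left(\|\phi\|_{C^{2\alpha}(\partial\Omega)}+\|f\|_{p,\infty}^{1/n}\right).$$
\end{theorem}

\begin{proof}
By homogeneity we may assume (\ref{norm}). Put
$$\omega(t)=\sup\{|u(q)-u(q')|:\ q,q'\in\overline\Omega,\ |q-q'|\leq t\}.$$
The kernel $\kappa_1$ has bounded variation: its gradient inside the unit ball is a multiple of $|z|^{1-d}$ in length, and it has a finite jump across the unit sphere. Hence there is $C_0=C_0(n)$ with
$$\|\kappa_h(\cdot+z)-\kappa_h\|_{L^1}\leq C_0|z|/h .$$
Since $\alpha<1$, we can fix $L\geq2$ such that $C_0L^{-1}(2L)^\alpha\leq\frac12$.

Let $0<t\leq\frac1{2L}$ and $h=Lt$, and take $q,q'\in\overline\Omega$ with $|q-q'|\leq t$. If one of these points is not in $\Omega^h$, then both lie within $2h$ of the same boundary point, and $|u(q)-u(q')|\leq Ch^\alpha$ by Lemma \ref{bdry}. If both are in $\Omega^h$, then
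$$|u_h(q)-u_h(q')|=\left|\int\big(\kappa_h(q-z)-\kappa_h(q'-z)\big)\big(u(z)-u(q)\big)\,dz\right|\leq\frac{C_0}L\,\omega(2h).$$
Together with Lemma \ref{interior} this gives, in all cases,
$$\omega(t)\leq C(Lt)^\alpha+\frac{C_0}L\,\omega(2Lt).$$
So $\theta(t)=t^{-\alpha}\omega(t)$ satisfies $\theta(t)\leq CL^\alpha+\frac12\theta(2Lt)$ for $t\leq\frac1{2L}$. For $t>\frac1{2L}$ we have $\theta(t)\leq2(2L)^\alpha\|u\|_{L^\infty}$. For any given $t$, finitely many applications of the first inequality lead to the range of the second. Therefore
$$\theta(t)\leq2CL^\alpha+2(2L)^\alpha\|u\|_{L^\infty}\qquad\text{for all }t>0 .\qedhere$$
\end{proof}

\begin{remark}\rm
Lowering $p$ we see that if $f\in L^{p,\infty}(\Omega)$ and $\phi\in C^{2\gamma}(\partial\Omega)$ with $0<\gamma\leq\alpha$, then $u\in C^\gamma(\overline\Omega)$. In the excluded case $n=2$, $p=\infty$ the same argument gives $u\in C^\gamma(\overline\Omega)$ for every $\gamma<1$ such that $\phi\in C^{2\gamma}(\partial\Omega)$.
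\end{remark}

We finish by showing that $\alpha$ cannot be increased. Like the complex examples in \cite{P05,GKZ08}, ours has a strongly anisotropic singularity.

\begin{proposition}\label{example}
Let $n,p,\alpha$ be as in Theorem \ref{holder} and let $\alpha<\beta\leq1$. There are $0\leq f\in L^p(\Omega)$, smooth away from one interior point, and $\phi\in C^\infty(\partial\Omega)$ for which the solution of (\ref{DP}) is not in $C^{0,\beta}(\overline\Omega)$.
\end{proposition}

\begin{proof}
We may assume that $0\in\Omega$. Choose a positive integer $m$ so large that $Q=1+\frac{n-1}m$ satisfies $Q\alpha<\beta$, and pick $\gamma\in(Q\alpha,\beta)$. Writing $q=(x,y)\in\hh^{n-1}\times\hh$, set
$$s(q)=\big(|x|^{2m}+|y|^2\big)^{1/2},\qquad u=s^\gamma .$$
The function $\log s$ is plurisubharmonic on $\cc^{2n}$, so $u$ is plurisubharmonic and hence $qpsh$. It is continuous, and it is smooth away from the origin. In particular $\phi=u_{|\partial\Omega}$ is smooth. Since $u(0,y)=|y|^\gamma$, we have $u\notin C^{0,\beta}(\overline\Omega)$.

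Let $f=\det H(u)$ away from the origin. The dilation $T_t(x,y)=(t^{1/m}x,ty)$ has Jacobian $t^{4Q}$, and $u\circ T_t=t^\gamma u$. For smooth $g$ we have $\det H(g\circ T_t)=t^{2Q}(\det H(g))\circ T_t$. It follows that $f\circ T_t=t^{n\gamma-2Q}f$ and, by approximation, that
$$\ma(u)(T_tE)=t^{n\gamma+2Q}\,\ma(u)(E)$$
for Borel sets $E$. Taking $E=\{0\}$ shows that there is no mass at the origin, so $\ma(u)=f$.

Finally, $f\leq Cs^{n\gamma-2Q}$ and $|\{s<t\}|=ct^{4Q}$. For finite $p$ the inequality $\gamma>Q\alpha$ is equivalent to $(n\gamma-2Q)p+4Q>0$, so $f\in L^p(\Omega)$. For $p=\infty$ it says that $n\gamma>2Q$, so $f$ is bounded.
\end{proof}

\end{document}
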